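\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bpp}{B_P\rtimes_{\tau,E}P}
\newcommand{\cov}{C^*_{\mathrm{cov}}}
\newcommand{\CC}{\mathbb C}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Nn}{\mathcal N}
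\newcommand{\Oo}{\mathcal O}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Zz}{\mathcal Z}

\begin{document}

\title[Product systems over non-amenable semigroups]{Faithful Representations of Discrete Product Systems over Non-amenable Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fowler and Raeburn characterised the faithful representations of the twisted crossed product $\bpp$ of a product system $E$ over a quasi-lattice ordered semigroup $P$, under an amenability hypothesis and a spanning hypothesis. For every left-cancellative monoid $P$ we construct a product system $F$ such that the characterisation holds for $E\otimes F$, whatever $E$ may be, with no further hypothesis. In particular, every quasi-lattice ordered group, amenable or not, carries an amenable compactly aligned product system. If $P$ is nontrivial and has no units other than the identity, all covariant representations of $E\otimes F$ generate the same purely infinite simple $C^*$-algebra. The factor $F$ cannot be omitted, and in general cannot be replaced by a system with finite-dimensional fibres.
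\end{abstract}

\maketitle

Cuntz's theorem \cite{cuntz} says that isometries with orthogonal ranges generate a canonical $C^*$-algebra, provided the ranges do not fill the space. Work of Nica \cite{nica} and of Laca and Raeburn \cite{lr} produced theorems of this kind for quasi-lattice ordered groups $(G,P)$, and Fowler and Raeburn extended them to product systems $E=\{E_s:s\in P\}$ of Hilbert spaces. Their main result \cite[Theorem~5.1]{fr} states that a covariant representation $\phi$ of $E$ gives a faithful representation of $\bpp$ exactly when
\begin{equation}\label{eq:fr}
\prod_{k=1}^n\bigl(I-\alpha^\phi_{s_k}(I)\bigr)\ne0\qquad\text{for all }s_1,\dots,s_n\in P\setminus\{e\},
\end{equation}
where $\alpha^\phi_s(I)$ is the projection onto the closed span of the ranges of the operators in $\phi(E_s)$. Besides the quasi-lattice order, it assumes that the crossed product is spanned by monomials of a special form, and that the system is amenable.

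The theorem has since been extended to compactly aligned systems of Hilbert bimodules by Fowler \cite{f2} and Fletcher \cite{fle}, and to such systems over right LCM semigroups by Kwa\'sniewski and Larsen \cite{kl}. Laca and Sehnem \cite{ls} have treated the trivial system over an arbitrary submonoid of a group. In all this work amenability is assumed, or is avoided by passing to the reduced algebra. Where it is verified, it is deduced from a property of $P$, such as a suitable map into an amenable group \cite[\S6]{fr} or amenability of a groupoid attached to $P$ \cite{rrs}; recent work on nuclearity proceeds similarly \cite{kls,kp}. These methods give nothing when $(G,P)$ is itself not amenable, as happens for the braid groups \cite{cl}.

We show here that amenability can always be supplied by the product system instead. To each left-cancellative monoid $P$ we attach an explicit product system $F$, and we prove that \emph{$E\otimes F$ is amenable for every product system $E$ over $P$}. For a quasi-lattice ordered group the conclusion is that \eqref{eq:fr} characterises the faithful representations of $B_P\rtimes_{\tau,E\otimes F}P$, with no assumption at all on $(G,P)$ or $E$. In general $P$ need not embed in a group, need not have least common multiples, and may have a non-amenable group of units; one then uses the natural extension of \eqref{eq:fr} given in Theorem~\ref{thm:main}. There is an analogy with the theorems of Suzuki \cite{suz} and Ozawa and Suzuki \cite{os} that every group acts amenably on a simple $C^*$-algebra, but our construction is unrelated to theirs.

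Some modification of $E$ is unavoidable. For an arbitrary $E$ we show that the spanning hypothesis is superfluous, and that the criterion is valid if and only if $E$ is amenable. Over a braid monoid on at least three strands it fails for every system with finite-dimensional fibres, and for every system with a unit. We do not obtain a description of all the amenable systems over a given $P$.

The fibre $F_s$ has a basis of labellings of the constructible right ideals not contained in $sP$. When a creation operator acts, each newly labelled ideal records where the operator was applied, and an annihilation operator can erase that label only from nearby. As a result, the words of length at most $n$ which survive on a given basis vector determine only $O(n)$ ideals. Averaging over these ideals gives an approximately equivariant way of cutting a representation into pieces of Fock space.

Section~1 extends the definitions of \cite{fr} to left-cancellative monoids, and \S2 constructs $F$. The main theorem is stated in \S3, where it is reduced to amenability by a compression argument in the tradition of \cite{lr,fr,ls}. There we also prove that $\cov(P,E\otimes F)$ is simple when $P$ is nontrivial and has trivial unit group, extending results of Cuntz \cite{cuntz} and Fowler \cite{f1} on $\Oo_\infty$ and its relatives. Amenability is proved in \S4, which ends with the non-amenable examples.

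\section{Covariant Representations}

Throughout, $P$ is a left-cancellative monoid with identity $e$ and group of units $P^*$. Note that $sP=P$ if and only if $s\in P^*$. As in \cite[\S1]{fr}, a \emph{product system} $p:E\to P$ consists of nonzero Hilbert spaces $E_s$ and an associative multiplication which induces unitaries $E_s\otimes E_t\to E_{st}$; the fibre $E_e$ is spanned by the identity $\Omega$. A \emph{representation} is a multiplicative map $\phi:E\to\Bb(\Hh)$ such that $\phi(w)^*\phi(v)=\ip vwI$ when $p(v)=p(w)$. The left regular representation $l$ acts on $S(E)=\bigoplus_sE_s$ by $l(v)w=vw$. By checking on products $v=v_1v_2$ with $p(v_1)=p(w)$, one sees that
\begin{equation}\label{eq:cancel}
\phi(w)^*\phi(v)=\phi(l(w)^*v)\qquad\text{whenever }p(v)\in p(w)P.
\end{equation}
The tensor product of two systems over $P$ is taken fibrewise.

We allow right ideals to be empty, and write $s^{-1}X=\{r:sr\in X\}$. For a right ideal $X$, let $Q_X$ be the projection onto the closed span of the spaces $\phi(E_r)\Hh$ with $r\in X$. Thus $Q_{sP}=\alpha^\phi_s(I)$.

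\begin{definition}
The representation $\phi$ is \emph{covariant} if $Q_{sP}Q_{tP}=Q_{sP\cap tP}$ for all $s,t\in P$.
\end{definition}

For quasi-lattice orders this is the definition in \cite[\S3]{fr}. The representation $l$ is covariant, since its $Q_X$ is the projection onto $\bigoplus_{r\in X}E_r$. Direct sums of covariant representations are covariant.

\begin{lemma}\label{lem:Q}
Suppose $\phi$ is covariant, $X$, $Y$ and $X_k$ are right ideals, and $v\in E_s$.

\textup{(1)} $Q_XQ_Y=Q_{X\cap Y}$, and $Q_{\bigcup X_k}=\bigvee Q_{X_k}$ for arbitrary unions.

\textup{(2)} $Q_X\phi(v)=\phi(v)Q_{s^{-1}X}$; in particular $Q_{sY}\phi(v)=\phi(v)Q_Y$.

\textup{(3)} The map $1_X\mapsto Q_X$ extends to a representation $\pi_\phi$ of the $C^*$-subalgebra of $\ell^\infty(P)$ spanned by the characteristic functions of right ideals.
\end{lemma}

\begin{proof}
The formula for unions is immediate. The $Q_{sP}$ generate an abelian von Neumann algebra, in which products of projections distribute over suprema, and (1) follows.

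The range of $Q_{sY}$ is spanned by the vectors $\phi(w)\eta$ with $w\in E_s$ and $\eta\in Q_Y\Hh$. So $\phi(v)$ maps $Q_Y\Hh$ into $Q_{sY}\Hh$. Since $\phi(v)^*\phi(w)\eta\in Q_Y\Hh$, it also maps the complement into the complement. Hence $Q_{sY}\phi(v)=\phi(v)Q_Y$. For general $X$, use $\phi(v)=Q_{sP}\phi(v)$ and $X\cap sP=s(s^{-1}X)$.

For (3), take $X_1,\dots,X_n$ and $A\subset\{1,\dots,n\}$. If $\prod_{k\in A}1_{X_k}\prod_{k\notin A}(1-1_{X_k})=0$, then $\bigcap_{k\in A}X_k\subset\bigcup_{k\notin A}X_k$, and by (1) the corresponding product of the $Q_{X_k}$ and $I-Q_{X_k}$ vanishes. Therefore $\norm{\sum c_kQ_{X_k}}\le\norm{\sum c_k1_{X_k}}$ for all scalars $c_k$.
\end{proof}

We identify $s\in P$ with the injection $r\mapsto sr$, and write $\Ii$ for the monoid of partial bijections of $P$ generated by these maps and their inverses $s^{-1}:sP\to P$. Each $f\in\Ii$ is defined on a right ideal and satisfies $f(rt)=f(r)t$. The set $\Jj$ of nonempty domains of elements of $\Ii$ is the set of nonempty \emph{constructible} right ideals of Li \cite{li}. The family $\Jj\cup\{\emptyset\}$ is closed under finite intersections, and under images and preimages by elements of $\Ii$. It contains the set $\Pp$ of principal right ideals. If $P$ is right LCM, meaning that each $sP\cap tP$ is principal or empty, then $\Jj=\Pp$.

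Take the free $*$-algebra on symbols $i_E(v)$ and $1_X$, for $v\in E$ and $X\in\Jj$. Each covariant $\phi$ represents it by $i_E(v)\mapsto\phi(v)$ and $1_X\mapsto Q_X$. We let $\Tt(E)$ be its Hausdorff completion in the supremum of the resulting seminorms, and put $1_\emptyset=0$. The representation $\pi_\phi\times\phi$ of $\Tt(E)$ determined by $\phi$ will be abbreviated to $\phi_*$. By taking a large direct sum we obtain a covariant $\psi$ for which $\psi_*$ is faithful. When $(G,P)$ is quasi-lattice ordered, Propositions~2.5 and~4.1 of \cite{fr} give
\[
\Tt(E)=\bpp.
\]
We write $\cov(P,E)$ for the $C^*$-subalgebra generated by $i_E(E)$, and $C^*(P^*,E)$ for the closed span of $\{i_E(v):p(v)\in P^*\}$. The latter is $\CC1$ when $P^*=\{e\}$.

\begin{remark}
The fibres over $P^*$ are one-dimensional, so they define a multiplier on $P^*$, and $C^*(P^*,E)$ is the full twisted group algebra. To see this, let $U$ be a representation of $E|_{P^*}$ on $\Kk$, and choose a generator $r_T$ of each $T\in\Pp$, with $r_P=e$. Let $v\in E_s$ act on $\bigoplus_TE_{r_T}\otimes\Kk$ by $w\otimes\xi\mapsto w'\otimes U(z)\xi$, where $w\in E_{r_T}$ and $vw=w'z$ with $p(w')=r_{sT}$ and $p(z)\in P^*$. This is a covariant representation whose restriction to $E|_{P^*}$ contains $U$.
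\end{remark}

To a covariant $\phi$ we associate a representation $\phi^\sharp$ on $\Hh^\sharp=\bigoplus_{T\in\Pp}Q_T\Hh$. For $v\in E_s$, the operator $\phi^\sharp(v)$ maps the summand indexed by $T$ into that indexed by $sT$, by $\xi\mapsto\phi(v)\xi$. Its adjoint is $(\xi_T)_T\mapsto(\phi(v)^*\xi_{sT})_T$. The projection $Q^\sharp_X$ belonging to $\phi^\sharp$ is the projection onto the summands with $T\subset X$, so $\phi^\sharp$ is covariant.

\begin{definition}\label{def:amenable}
Let $\Nn=\bigcap_\phi\ker\phi^\sharp_*$, where $\phi$ runs through the covariant representations of $E$. We call $E$ \emph{amenable} if $\Nn=\{0\}$.
\end{definition}

If $P^*=\{e\}$, the unitaries $E_r\otimes\Hh\to Q_{rP}\Hh$, $v\otimes\xi\mapsto\phi(v)\xi$, identify $\phi^\sharp$ with $l\otimes I$. In that case amenability means that $l_*$ is faithful. Proposition~\ref{prop:agree} will show that for quasi-lattice orders this is the amenability of \cite{fr}.

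\section{Framed Product Systems}

For $Z\in\Jj$ and $s\in P$ put
\[
\Jj_Z=\{Y\in\Jj:Y\subset Z\},\qquad \Ww_s=\Jj\setminus\Jj_{sP}.
\]
The map $Y\mapsto sY$ is a bijection of $\Jj$ onto $\Jj_{sP}$, and hence
\begin{equation}\label{eq:walls}
\Ww_{st}=\Ww_s\sqcup s\Ww_t.
\end{equation}
As with Arveson's exponential systems \cite{arv}, such a decomposition allows us to build a product system by attaching independent data to the points of $\Ww_s$. What matters is the choice of data.

A \emph{frame} on $Y\in\Jj$ is an element of $\Ii$ with domain $Y$. A \emph{cell} is a member of the Boolean algebra of subsets of $\Jj$ generated by the $\Jj_Z$. A \emph{path of degree $s$} is a family $x=(x_Y)_{Y\in\Ww_s}$, where $x_Y$ is a frame on $Y$, with the following finiteness property: $\Ww_s$ is a finite union of cells, on each of which $x_Y=k|_Y$ for a single $k\in\Ii$. Let $\Lambda_s$ be the set of paths of degree $s$, let $\Lambda$ be the disjoint union of the $\Lambda_s$, and let $d:\Lambda\to P$ be the degree map. For $x\in\Lambda_s$ and $y\in\Lambda_t$, we use \eqref{eq:walls} to define $xy\in\Lambda_{st}$ by
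\begin{equation}\label{eq:product}
(xy)_Y=x_Y\quad(Y\in\Ww_s),\qquad (xy)_{sY}=y_Y\circ s^{-1}\quad(Y\in\Ww_t).
\end{equation}

\begin{lemma}\label{lem:Lambda}
The set $\Lambda$ is a left-cancellative monoid, and multiplication is a bijection $\Lambda_s\times\Lambda_t\to\Lambda_{st}$ for all $s,t\in P$. Each $\Lambda_s$ is nonempty, and is countable if $P$ is.
\end{lemma}

\begin{proof}
The map $Y\mapsto sY$ carries $\Jj_Z$ onto $\Jj_{sZ}$, and pulls $\Jj_Z$ back to $\Jj_{s^{-1}Z}$ or to $\emptyset$. So images and preimages of cells are cells, and $xy$ is a path. Associativity follows from $(st)^{-1}=t^{-1}\circ s^{-1}$, and the unique path of degree $e$ is an identity. The unique factorisation of $z\in\Lambda_{st}$ is given by $x_Y=z_Y$ and $y_Y=z_{sY}\circ s$. If $xy=xy'$, then $d(y)=d(y')$ by cancellation in $P$, and so $y=y'$. For each $a\in P$ the family $(a|_Y)_{Y\in\Ww_s}$ is a path. If $P$ is countable, so are $\Ii$ and the set of cells.
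\end{proof}

\begin{definition}
Let $F$ be the product system with fibres $F_s=\ell^2(\Lambda_s)$ and multiplication $\delta_x\delta_y=\delta_{xy}$. A product system $E$ is \emph{framed} if there are orthogonal decompositions $E_s=\bigoplus_{x\in\Lambda_s}E(x)$ into closed subspaces, possibly zero, such that $E(x)E(y)\subset E(xy)$. Vectors in the subspaces $E(x)$ are called \emph{homogeneous}.
\end{definition}

\begin{examples}\label{ex:framed}
(1) For every product system $E$, the system $E\otimes F$ is framed by the subspaces $E_{d(x)}\otimes\delta_x$.

(2) If $P$ is a free monoid, there is a homomorphism $s\mapsto x_s$ with $x_s\in\Lambda_s$. Every system over $P$ is then framed: take $E(x_s)=E_s$ and let the other summands be zero.

(3) If $P$ is right LCM, then $F$ is compactly aligned in the sense of \cite{f1,kl}. Indeed, if $sP\cap tP=rP$ then $\Ww_r=\Ww_s\cup\Ww_t$, so paths $x\in\Lambda_s$ and $y\in\Lambda_t$ have at most one common extension in $\Lambda_r$. The projections onto $\CC\delta_x$ and $\CC\delta_y$, once amplified to $F_r$, thus have a product of rank at most one. It follows that the product of the amplifications of any two compact operators is compact.
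\end{examples}

Suppose $E$ is framed and $\phi$ is covariant. For a right ideal $\Xi$ of $\Lambda$, let $Q_\Xi$ be the projection onto the closed span of the $\phi(E(x))\Hh$ with $x\in\Xi$. Then $Q_{d^{-1}(X)}=Q_X$ for every right ideal $X$ of $P$.

\begin{lemma}\label{lem:QLambda}
The conclusions of Lemma~\ref{lem:Q} hold for right ideals of $\Lambda$ and homogeneous vectors. In particular there is a representation $\pi$ of the $C^*$-algebra spanned by the functions $1_\Xi$ such that $\pi(1_\Xi)=Q_\Xi$, and
\[
\pi(h)\phi(v)=\phi(v)\pi\bigl(h(\lambda\,\cdot\,)\bigr)\qquad\text{for }\lambda\in\Lambda,\ v\in E(\lambda).
\]
\end{lemma}

\begin{proof}
By unique factorisation, $E(x)E(y)$ is total in $E(xy)$. Thus the $E(x)$ form a product system over $\Lambda$, except that some fibres may vanish. This is harmless in the proof of Lemma~\ref{lem:Q}, so we need only check that $Q_{x\Lambda}Q_{y\Lambda}=Q_{x\Lambda\cap y\Lambda}$.

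For fixed $s$, the $Q_{x\Lambda}$ with $x\in\Lambda_s$ are mutually orthogonal with sum $Q_{sP}$. Hence, when $d(z)\in d(x)P$, we have $Q_{z\Lambda}\le Q_{x\Lambda}$ if $z\in x\Lambda$, and $Q_{z\Lambda}\perp Q_{x\Lambda}$ otherwise. Now $Q:=Q_{d(x)P}Q_{d(y)P}$ is the supremum of the $Q_{z\Lambda}$ with $d(z)\in d(x)P\cap d(y)P$. So $Q$ commutes with $Q_{y\Lambda}$, and
\[
Q_{x\Lambda}Q_{y\Lambda}=Q_{x\Lambda}QQ_{y\Lambda}=Q_{x\Lambda}Q_{y\Lambda}Q.
\]
Both this operator and $Q_{x\Lambda\cap y\Lambda}$ vanish on $(Q\Hh)^\perp$. For each of the above $z$, both fix $Q_{z\Lambda}\Hh$ if $z\in x\Lambda\cap y\Lambda$, and both annihilate it otherwise. They are therefore equal.
\end{proof}

\section{Faithful Representations}

\begin{theorem}\label{thm:main}
Suppose $P$ is a left-cancellative monoid and $E$ is a framed product system over $P$; for instance, $E$ may be the tensor product of $F$ with any product system. Let $\phi$ be a covariant representation of $E$. Then $\pi_\phi\times\phi$ is faithful on $\Tt(E)$ if and only if
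\begin{equation}\label{eq:C}
\Bigl\lVert\prod_{k=1}^n(I-Q_{X_k})\;\phi_*(c)\prod_{k=1}^n(I-Q_{X_k})\Bigr\rVert=\norm c
\end{equation}
for all $c\in C^*(P^*,E)$, $n\ge0$ and $X_1,\dots,X_n\in\Jj\setminus\{P\}$.

If $P^*=\{e\}$, this condition says that the products $\prod_k(I-Q_{X_k})$ are nonzero. In particular, for every quasi-lattice ordered group $(G,P)$, the representation $\pi_\phi\times\phi$ of $\bpp$ is faithful if and only if \eqref{eq:fr} holds.
\end{theorem}

The proof has two parts. Proposition~\ref{prop:kernel} shows, for an arbitrary product system, that \eqref{eq:C} is equivalent to $\ker\phi_*\subset\Nn$. Theorem~\ref{thm:amenable} shows that $\Nn=\{0\}$ when the system is framed.

A \emph{monomial} is a formal product $m$ of the generators $i_E(v)$, $i_E(v)^*$ and $1_X$; we use the same letter for its value in $\Tt(E)$. Replacing the generators by $p(v)$, $p(v)^{-1}$ and the identity map of $X$, respectively, gives an element $\theta(m)$ of $\Ii$.

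\begin{lemma}\label{lem:monomial}
Let $m$ be a monomial, and let $X$ be the domain of $\theta(m)$.

\textup{(1)} $1_Ym=m1_{\theta(m)^{-1}(Y)}$ for all $Y\in\Jj$. In particular $m=m1_X$.

\textup{(2)} If $r\in X$ and $v\in E_r$, then $l_*(m)v\in E_{\theta(m)r}$ and $m\,i_E(v)=i_E(l_*(m)v)$.
\end{lemma}

\begin{proof}
For a single generator these follow from Lemma~\ref{lem:Q} and \eqref{eq:cancel}. Both statements pass to products.
\end{proof}

\begin{prop}\label{prop:kernel}
Let $E$ be any product system over $P$. A covariant representation $\phi$ satisfies \eqref{eq:C} if and only if $\ker\phi_*\subset\Nn$.
\end{prop}

\begin{proof}
The letter $R$ will denote a finite product $\prod_k(1-1_{X_k})$ with $X_k\in\Jj\setminus\{P\}$. For a covariant representation $\chi$ on $\Kk$, let $\iota:\Kk\to\Kk^\sharp$ be the inclusion of the summand indexed by $T=P$. Then
\begin{equation}\label{eq:vacuum}
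\chi^\sharp_*(R)\iota=\iota,\qquad \chi^\sharp_*(c)\iota=\iota\chi_*(c)\quad\text{for }c\in C^*(P^*,E).
\end{equation}
Taking $\chi=\psi$, where $\psi_*$ is faithful, we see that $\psi^\sharp$ satisfies \eqref{eq:C}. If $\ker\phi_*\subset\Nn$, then $\norm{\phi_*(b)}\ge\norm{\psi^\sharp_*(b)}$ for all $b$, so $\phi$ satisfies \eqref{eq:C} too.

Conversely, assume \eqref{eq:C}. Let $m$ be a monomial and $X$ the domain of $\theta(m)$. If $X\ne P$, then $m(1-1_X)=0$. If $X=P$, then Lemma~\ref{lem:monomial}(2), applied to $\Omega$, gives $m=i_E(v)$ for some $v$. In that case either $m\in C^*(P^*,E)$, or $p(v)P\ne P$ and $(1-1_{p(v)P})m=0$. So for each linear combination $b$ of monomials there are $R$ and $c\in C^*(P^*,E)$ with $RbR=RcR$. For every covariant $\chi$, \eqref{eq:vacuum} and \eqref{eq:C} now give
\[
\norm{\iota^*\chi^\sharp_*(b)\iota}=\norm{\chi_*(c)}\le\norm c=\norm{\phi_*(RbR)}\le\norm{\phi_*(b)}.
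\]
The inequality between the outer terms extends by continuity to all $b\in\Tt(E)$. If $\phi_*(b)=0$, we apply it to the elements $i_E(w)^*b\,i_E(v)$. The vectors $\chi^\sharp(v)\iota\xi$ are total in $\Kk^\sharp$, so $\chi^\sharp_*(b)=0$. Thus $b\in\Nn$.
\end{proof}

\begin{cor}\label{cor:all}
For any product system $E$ over $P$, condition \eqref{eq:C} characterises the covariant representations $\phi$ with $\phi_*$ faithful if and only if $E$ is amenable.
\end{cor}

\begin{proof}
If $\Nn=\{0\}$, this is Proposition~\ref{prop:kernel}. If not, $\psi^\sharp$ satisfies \eqref{eq:C} but $\psi^\sharp_*$ vanishes on $\Nn$.
\end{proof}

Corollary~\ref{cor:all} contains \cite[Theorem~5.1]{fr}, without its spanning hypothesis, once we know that the two notions of amenability agree. Suppose $(G,P)$ is quasi-lattice ordered. Each monomial then has a degree in $G$, and the expectation $\Phi_\delta$ of \cite[\S5]{fr} fixes the monomials of degree $e$ and annihilates the others. In \cite{fr} the system is called amenable if $\Phi_\delta$ is faithful.

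\begin{prop}\label{prop:agree}
If $(G,P)$ is quasi-lattice ordered, then
\[
\Nn=\{b\in\bpp:\Phi_\delta(b^*b)=0\}.
\]
\end{prop}

\begin{proof}
We have $\Nn=\ker l_*$. Compression to the summands of $S(E)$ is a faithful expectation $\Phi_l$, and $\Phi_l\circ l_*=l_*\circ\Phi_\delta$ (see \cite[Proposition~5.7]{fr}). It is therefore enough to prove that $\norm{\phi_*(b)}\le\norm{l_*(b)}$ whenever $\phi$ is covariant and $b=\sum_{k=1}^nm_k$ is a sum of monomials of degree $e$.

Each $\theta(m_k)$ is the identity map of some ideal $X_k$. By Lemma~\ref{lem:monomial}(1), $\phi_*(b)$ commutes with the projections
\[
R_r=Q_{rP}\prod_{\{k:r\notin X_k\}}(I-Q_{X_k}),\qquad r\in P.
\]
Their supremum is $I$, because for each $A\subset\{1,\dots,n\}$ the projection $\prod_{k\in A}Q_{X_k}\prod_{k\notin A}(I-Q_{X_k})$ is dominated by the supremum of the $R_r$ with $r\in\bigcap_{k\in A}X_k$. Put $b_r=\sum_{\{k:r\in X_k\}}m_k$. By Lemma~\ref{lem:monomial}, $\phi_*(b)R_r=\phi_*(b_r)R_r$, and $\phi_*(b_r)$ acts on $Q_{rP}\Hh\cong E_r\otimes\Hh$ as $l_*(b)|_{E_r}\otimes I$. So $\norm{\phi_*(b)R_r}\le\norm{l_*(b)}$. The spectral projection of $\abs{\phi_*(b)}$ for $(\norm{l_*(b)},\infty)$ is thus orthogonal to every $R_r$, and must vanish.
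\end{proof}

On the smaller algebra $\cov(P,E\otimes F)$ no condition on the representation is needed. The next proof uses Theorem~\ref{thm:amenable}.

\begin{cor}\label{cor:simple}
Suppose $P^*=\{e\}\ne P$ and $E=E'\otimes F$, where $E'$ is any product system over $P$. Then $\cov(P,E)$ is simple and purely infinite. Hence every nonzero covariant representation of $E$ generates a copy of it.
\end{cor}

\begin{proof}
Fix $s\ne e$. Its powers are distinct, so $P$ is infinite. For $a\in P$ let $\kappa_a=(a|_Y)_{Y\in\Ww_s}$, and let $y_a$ be the image under $i_E$ of a unit vector in $E(\kappa_a)$. We claim that if $v\in E(x)$, $w\in E(x')$ and $d(x)\notin d(x')P$, then
\begin{equation}\label{eq:kill}
i_E(w)^*i_E(v)y_a=0\quad\text{for all but at most one }a.
\end{equation}
Indeed, $Y=d(x)P$ belongs to $\Ww_{d(x')}$, and $P\in\Ww_s$. By \eqref{eq:product}, every path in $x'\Lambda$ has the frame $x'_Y$ at $Y$, while every path in $x\kappa_a\Lambda$ has the frame $a\circ d(x)^{-1}$. These two ideals are therefore disjoint unless $a=x'_Y(d(x))$, and \eqref{eq:kill} follows from Lemma~\ref{lem:QLambda}.

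Let $\omega(b)=\ip{l_*(b)\Omega}\Omega$, and let $m$ be a product of elements $i_E(v)$ and $i_E(v)^*$ with $v$ homogeneous. Apply \eqref{eq:cancel} from the right for as long as possible. We find that $m$ is a scalar, or $m=i_E(v)$ with $p(v)\ne e$, or $m=m'i_E(w)^*i_E(v)$ with $p(v)\notin p(w)P$; here $v$ and $w$ are homogeneous. In the last two cases $\omega(m)=0$, and \eqref{eq:kill} shows that $y_a^*m=0$ or $my_a=0$, respectively, for all but at most one $a$. So for each linear combination $b'$ of such products there is an $a$ with $y_a^*b'y_a=\omega(b')1$.

Now let $b\in\cov(P,E)$ be nonzero. By amenability $l_*(b)\ne0$, so there are $v,w\in E$ for which $b_1=i_E(w)^*b\,i_E(v)$ has $\omega(b_1)=1$. Choose $b'$ as above with $\norm{b_1-b'}<1/2$. Then $\norm{y_a^*b_1y_a-1}<1$, so $y_a^*b_1y_a$ is invertible, and $b_2bb_3=1$ for some $b_2,b_3\in\cov(P,E)$. The $y_a$ are isometries with orthogonal ranges, so the algebra is not $\CC$, and the result follows.
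\end{proof}

\begin{remark}
Coefficients may be allowed in Theorem~\ref{thm:main}. Let the $E_s$ be essential Hilbert bimodules over a unital $C^*$-algebra $A$, as in \cite{f2}, and consider representations which are unital on $E_e=A$. The system $E\otimes F$ is still framed. The proofs of Proposition~\ref{prop:kernel} and Theorem~\ref{thm:amenable} apply, since they need only that $\phi(E_s)\phi(E_t)$ is total in $\phi(E_{st})$ and that $\phi(E_s)^*\phi(E_{st})\subset\phi(E_t)$. For a quasi-lattice order, \eqref{eq:C} becomes the condition of \cite[Theorem~7.2]{f2} that each map $a\mapsto\phi(a)\prod_k(I-\alpha^\phi_{s_k}(I))$ be faithful on $A$.
\end{remark}

\section{Amenability}

\begin{theorem}\label{thm:amenable}
Every framed product system over a left-cancellative monoid is amenable. More precisely, $\norm{\phi_*(b)}\le\norm{\phi^\sharp_*(b)}$ for every covariant representation $\phi$ and every $b\in\Tt(E)$.
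\end{theorem}

We shall construct isometries $\Hh\to\Hh^\sharp$ which approximately intertwine $\phi_*$ and $\phi^\sharp_*$. As in the theory of amenable actions \cite{ad}, they come from approximately equivariant probability measures.

\begin{prop}\label{prop:reiter}
Let $\Sigma\subset\Lambda$ be finite and let $\epsilon>0$. There are probability measures $\mu_x$ on $\Jj$, for $x\in\Lambda$, with the following properties.

\textup{(1)} $\mu_x(Y)=0$ unless $d(x)\in Y$.

\textup{(2)} Each function $x\mapsto\mu_x(Y)$ is a linear combination of characteristic functions of right ideals of $\Lambda$, and only finitely many of these functions are nonzero.

\textup{(3)} If $\lambda\in\Sigma$, $s=d(\lambda)$ and $x\in\Lambda$, then $\mu_{\lambda x}$ is concentrated on $\Jj_{sP}$, and $\sum_{Y\in\Jj}\abs{\mu_{\lambda x}(sY)-\mu_x(Y)}\le\epsilon$.
\end{prop}

Fix $\Sigma$. By the definition of a path, there is a finite set $K\subset\Ii$ such that every frame $\lambda_Y$ with $\lambda\in\Sigma$ is a restriction of an element of $K$.

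A \emph{word} is a formal product $w=w_n\cdots w_1$ of letters $\lambda$ and $\lambda^{-1}$ with $\lambda\in\Sigma$. Its \emph{initial segments} are the words $w_j\cdots w_1$ for $0\le j\le n$. Words act as partial bijections of $\Lambda$ by left multiplication and its inverse, and the set of paths at which a given word is defined is a right ideal. Let $\theta(w)\in\Ii$ be obtained from $w$ by replacing each $\lambda$ with $d(\lambda)$, and let $D(w)\subset P$ be the domain of $\theta(w)$. If $wx$ is defined, then $d(x)\in D(w)$. Let $W_n(x)$ be the set of words of length at most $n$ which are defined at $x$. For nonempty $C\subset W_n(x)$ put
\[
D(C)=\bigcap_{w\in C}D(w).
\]
This ideal contains $d(x)$, and so belongs to $\Jj$.

The first lemma says that all the words defined at $x$ leave a given ideal at essentially the same place.

\begin{lemma}\label{lem:exit}
Suppose $w$ is defined at $x$, and $Y\in\Jj$ is not contained in $D(w)$. Then $Y\in\Ww_{d(x)}$, the shortest initial segment $w'$ of $w$ with $Y\not\subset D(w')$ has the form $\lambda^{-1}u$, and
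\[
x_Y=k\circ\theta(u)|_Y\qquad\text{for some }k\in K.
\]
\end{lemma}

\begin{proof}
Since $d(x)P\subset D(w)$, we have $Y\in\Ww_{d(x)}$. A letter $\lambda$ does not shrink the domain, so $w'$ has the stated form. We claim that, for every word $u$ defined at $x$ with $Y\subset D(u)$,
\[
\theta(u)Y\in\Ww_{d(ux)}\quad\text{and}\quad x_Y=(ux)_{\theta(u)Y}\circ\theta(u)|_Y.
\]
For a single letter of either kind, this is the second formula in \eqref{eq:product}, and the general case follows by induction on length. For our $u$, the ideal $Y'=\theta(u)Y$ is not contained in $d(\lambda)P$, and $ux\in\lambda\Lambda$. The first formula in \eqref{eq:product} then gives $(ux)_{Y'}=\lambda_{Y'}$, which is a restriction of some $k\in K$.
\end{proof}

\begin{lemma}\label{lem:count}
For every $x\in\Lambda$ and $n\ge0$, there are at most $(n+1)2^{\abs\Sigma\abs K^3}$ ideals of the form $D(C)$ with $\emptyset\ne C\subset W_n(x)$.
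\end{lemma}

\begin{proof}
Put $Y_j=D(W_j(x))$, so that $P=Y_0\supset Y_1\supset\dots\supset Y_n$. Let $Y=D(C)$, and let $j\le n$ be the largest index with $Y\subset Y_j$. If $j=n$, then $Y=Y_n$.

Suppose $j<n$, and choose $w\in W_{j+1}(x)$ with $Y\not\subset D(w)$. Let $Z\in\Jj$ satisfy $Y\subset Z\subset Y_j$. Then $Z\not\subset D(w)$, whereas $Z$ lies in the domain of every proper initial segment of $w$. Let $u$ be the longest of these segments. Lemma~\ref{lem:exit}, applied to $Z$ and to $Y_j$, gives $k_2,k_3\in K$ with $x_Z=k_2\theta(u)|_Z$ and $x_{Y_j}=k_3\theta(u)|_{Y_j}$. Hence
\begin{equation}\label{eq:frames}
x_Z=k_2k_3^{-1}x_{Y_j}|_Z.
\end{equation}
Let $\Dd_j$ be the family of domains of the maps
\[
d(\lambda)^{-1}k_1^{-1}k_2k_3^{-1}x_{Y_j},\qquad\lambda\in\Sigma,\quad k_1,k_2,k_3\in K.
\]
It has at most $\abs\Sigma\abs K^3$ members, and depends only on $x$ and $j$. To finish the proof it suffices to show that $Y$ equals
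\[
Z:=Y_j\cap\bigcap\{L\in\Dd_j:Y\subset L\}.
\]
Certainly $Y\subset Z\subset Y_j$ and $Z\in\Jj$. If $Z\ne Y$, then $Z\not\subset D(w')$ for some $w'\in C$. By Lemma~\ref{lem:exit}, $w'$ has an initial segment $\lambda^{-1}u'$ such that $Z\not\subset D(\lambda^{-1}u')$ and $\theta(u')|_Z=k_1^{-1}x_Z$ for some $k_1\in K$. Combining this with \eqref{eq:frames}, we obtain
\[
Z\cap D(\lambda^{-1}u')=Z\cap L\qquad\text{for some }L\in\Dd_j.
\]
The left side contains $Y$, because $Y\subset D(w')\subset D(\lambda^{-1}u')$. So $Y\subset L$, and then $Z\subset L$ by the definition of $Z$. This forces $Z\subset D(\lambda^{-1}u')$, which is a contradiction.
\end{proof}

We now average over interlaced families of ideals. This device is familiar from proofs of boundary amenability and of property~A; see \cite{kai,oz}.

\begin{proof}[Proof of Proposition~\ref{prop:reiter}]
Fix $N\ge1$, and for $0\le j\le N$ put
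\[
\Rr_j(x)=\bigl\{D(C):\emptyset\ne C\subset W_{N+j}(x),\ D(C)\subset D(W_{N-j}(x))\bigr\}.
\]
These sets increase with $j$ and contain $D(W_N(x))$. By Lemma~\ref{lem:count} they have at most $\beta=(2N+1)2^{\abs\Sigma\abs K^3}$ elements. Write $\nu(\Aa)$ for the uniform probability measure on a finite set $\Aa$, and define
\[
\mu_x=\frac1N\sum_{j=0}^{N-1}\nu(\Rr_j(x)).
\]
Property (1) is clear. Property (2) holds because $\mu_x$ depends only on which of the finitely many words of length at most $2N$ are defined at $x$.

Let $\lambda\in\Sigma$ and $s=d(\lambda)$. If $w$ is defined at $x$, then $w\lambda^{-1}$ is defined at $\lambda x$, and $D(w\lambda^{-1})=sD(w)$. If $w$ is defined at $\lambda x$, then $w\lambda$ is defined at $x$, and $D(w\lambda)=s^{-1}D(w)$. We claim that for $j<N$,
\begin{equation}\label{eq:interlace}
s\Rr_j(x)\subset\Rr_{j+1}(\lambda x),\qquad\Rr_j(\lambda x)\subset s\Rr_{j+1}(x).
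\end{equation}
First let $Y=D(C)\in\Rr_j(x)$. Then $sY=D(C\lambda^{-1})$, where $C\lambda^{-1}\subset W_{N+j+1}(\lambda x)$. For $w\in W_{N-j-1}(\lambda x)$ we have $Y\subset D(w\lambda)$, so $sY\subset D(w)$. This proves the first inclusion. Next let $Y=D(C)\in\Rr_j(\lambda x)$. Since $N-j\ge1$, we have $Y\subset D(\lambda^{-1})=sP$. So $Y=sY'$, where $Y'=D(C\lambda)$ and $C\lambda\subset W_{N+j+1}(x)$. For $w\in W_{N-j-1}(x)$ we have $Y\subset D(w\lambda^{-1})$, so $Y'\subset D(w)$. This proves the second inclusion, which also shows that $\mu_{\lambda x}$ is concentrated on $\Jj_{sP}$.

Put $\Aa_j=\Rr_j(\lambda x)$ and $\Aa'_j=s\Rr_j(x)$. By \eqref{eq:interlace}, both are contained in each of $\Aa_{j+1}$ and $\Aa'_{j+1}$. For nonempty finite sets $\Aa\subset\Aa'$ we have
\[
\norm{\nu(\Aa)-\nu(\Aa')}_1=2\bigl(1-\abs\Aa/\abs{\Aa'}\bigr)\le2\log\bigl(\abs{\Aa'}/\abs\Aa\bigr).
\]
Apply the triangle inequality once through $\nu(\Aa_{j+1})$ and once through $\nu(\Aa'_{j+1})$, and take the mean of the two bounds. This gives
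\[
\norm{\nu(\Aa_j)-\nu(\Aa'_j)}_1\le2\log\frac{\abs{\Aa_{j+1}}\abs{\Aa'_{j+1}}}{\abs{\Aa_j}\abs{\Aa'_j}}.
\]
The sum over $j$ telescopes, so the sum in (3) is at most $4N^{-1}\log\beta$. This is less than $\epsilon$ for large $N$.
\end{proof}

For the rest of the proof, $E$ is framed and $\phi$ is a covariant representation on $\Hh$. The projections $Q_\Xi$ generate an abelian von Neumann algebra, and the infinite sums below converge strongly in it. The measures $\mu_x$ live on constructible ideals, while $\Hh^\sharp$ is indexed by principal ones. The frames allow us to pass equivariantly from the former to the latter.

\begin{lemma}\label{lem:cut}
For each finite $\Zz\subset\Jj$ there are projections $L_{Y,T}$ in this von Neumann algebra, for $Y\in\Jj$ and $T\in\Pp$, such that:

\textup{(1)} $L_{Y,T}\le Q_T$, $L_{Y,T}=0$ unless $T\subset Y$, and $\sum_TL_{Y,T}=Q_Y$;

\textup{(2)} $L_{sY,sT}\phi(v)=\phi(v)L_{Y,T}$ for $v\in E_s$;

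\textup{(3)} for fixed $X,Y\in\Jj$, the sum $\sum_{T\not\subset X}L_{Y,T}Q_X$ tends strongly to $0$ as $\Zz$ increases to $\Jj$.
\end{lemma}

\begin{proof}
For $Y\in\Jj$, let $Y^\circ$ be the right ideal $\{r\in Y:rP\ne Y\}$. It equals $Y$ unless $Y$ is principal, and $(sY)^\circ=sY^\circ$. If $d(x)\in Y^\circ$, then $Y\in\Ww_{d(x)}$. So, as $f$ runs through the frames on $Y$, the sets
\[
\Xi_f=\{x\in\Lambda:d(x)\in Y^\circ,\ x_Y=f\}
\]
partition $d^{-1}(Y^\circ)$, and by \eqref{eq:product} they are right ideals. Hence $\sum_fQ_{\Xi_f}=Q_{Y^\circ}$. The frames on $sY$ are the maps $fs^{-1}$, and \eqref{eq:product} gives $\lambda^{-1}\Xi_{fs^{-1}}=\Xi_f$ for every $\lambda\in\Lambda_s$. By Lemma~\ref{lem:QLambda},
\[
Q_{\Xi_{fs^{-1}}}\phi(v)=\phi(v)Q_{\Xi_f}\qquad\text{for all }v\in E_s.
\]

Choose a well-ordering $\prec$ of $\Pp$ in which $T'\prec T$ whenever $T'$ is contained in more members of $\Zz$ than $T$ is. For a frame $f$ on $Y$ and a principal ideal $T\subset Y$, put
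\[
G_{f,T}=Q_T\Bigl(I-\bigvee\{Q_{T'}:T'\in\Pp,\ T'\subset Y,\ f(T')\prec f(T)\}\Bigr).
\]
For fixed $f$ these projections are mutually orthogonal, and by transfinite induction their sum is $Q_Y$. Lemma~\ref{lem:Q} gives $G_{fs^{-1},sT}\phi(v)=\phi(v)G_{f,T}$ for $v\in E_s$. For $T\subset Y$ define
\[
L_{Y,T}=\delta_{Y,T}(Q_Y-Q_{Y^\circ})+\sum_fQ_{\Xi_f}G_{f,T},
\]
and put $L_{Y,T}=0$ otherwise. Properties (1) and (2) follow from what we have just shown.

For (3) we may assume $X\cap Y\ne\emptyset$. Let $T\subset Y$ and $T\not\subset X$. Then $Y\not\subset X$, so $X\cap Y\subset Y^\circ$ and $(Q_Y-Q_{Y^\circ})Q_X=0$. Suppose $f(X\cap Y)\in\Zz$, and let $T'\subset T\cap X$ be principal. Then $f(T')$ lies in every member of $\Zz$ containing $f(T)$. It also lies in $f(X\cap Y)$, which does not contain $f(T)$. Thus $f(T')\prec f(T)$. It follows that $G_{f,T}Q_X=G_{f,T}Q_{T\cap X}=0$. Consequently
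\[
\sum_{T\not\subset X}L_{Y,T}Q_X\le\sum_{\{f:f(X\cap Y)\notin\Zz\}}Q_{\Xi_f}.
\]
Each frame $f$ eventually drops out of the sum on the right, which therefore decreases strongly to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amenable}]
Given $\Sigma$, $\epsilon$ and $\Zz$, take $\mu_x$ as in Proposition~\ref{prop:reiter} and $L_{Y,T}$ as in Lemma~\ref{lem:cut}. With $\pi$ as in Lemma~\ref{lem:QLambda}, put
\[
M_Y=\pi\bigl(x\mapsto\mu_x(Y)\bigr),\qquad A_T=\Bigl(\sum_YM_YL_{Y,T}\Bigr)^{1/2}.
\]
Only finitely many $M_Y$ are nonzero, their sum is $I$, and $M_YQ_Y=M_Y$. Hence $A_T=Q_TA_T$ and $\sum_TA_T^2=I$. So $V\xi=(A_T\xi)_{T\in\Pp}$ defines an isometry $V:\Hh\to\Hh^\sharp$.

Let $\lambda\in\Sigma$, $s=d(\lambda)$ and $v\in E(\lambda)$. Put
\[
M'_Y=\pi\bigl(x\mapsto\mu_{\lambda x}(sY)\bigr),\qquad A'_T=\Bigl(\sum_YM'_YL_{Y,T}\Bigr)^{1/2}.
\]
By Lemma~\ref{lem:QLambda} and Proposition~\ref{prop:reiter}(3), we have $M_{sY}\phi(v)=\phi(v)M'_Y$, and $M_Y\phi(v)=0$ when $Y\not\subset sP$. Using Lemma~\ref{lem:cut} and taking square roots, we deduce that
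\[
A_{sT}\phi(v)=\phi(v)A'_T,\qquad A_T\phi(v)=0\quad\text{if }T\not\subset sP.
\]
Since the $A_T$ and $A'_T$ are commuting positive operators,
\[
\sum_T(A_T-A'_T)^2\le\sum_T\abs{A_T^2-A_T'^2}\le\sum_Y\abs{M_Y-M'_Y}\le\epsilon I.
\]
The vector $V\phi(v)\xi-\phi^\sharp(v)V\xi$ has component $\phi(v)(A'_T-A_T)\xi$ at $sT$, and its other components are zero. The vector $V\phi(v)^*\xi-\phi^\sharp(v)^*V\xi$ has component $(A_T-A'_T)\phi(v)^*\xi$ at $T$. Therefore, for every choice of $\Zz$,
\[
\norm{V\phi(v)-\phi^\sharp(v)V}\le\epsilon^{1/2}\norm v,\qquad
\norm{V\phi(v)^*-\phi^\sharp(v)^*V}\le\epsilon^{1/2}\norm v.
\]

For $X\in\Jj$, the vector $VQ_X\xi-Q^\sharp_XV\xi$ has component $0$ at $T\subset X$, and component $A_TQ_X\xi$ at every other $T$. The square of its norm is
\[
\sum_Y\Bigl\langle M_Y\sum_{T\not\subset X}L_{Y,T}Q_X\xi,\ \xi\Bigr\rangle.
\]
For fixed $\Sigma$ and $\epsilon$, this tends to $0$ as $\Zz$ increases, by Lemma~\ref{lem:cut}(3).

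We can thus find a net of isometries $V_\gamma:\Hh\to\Hh^\sharp$ such that
\begin{equation}\label{eq:intertwine}
V_\gamma\phi_*(b)-\phi^\sharp_*(b)V_\gamma\longrightarrow0\quad\text{strongly}
\end{equation}
whenever $b$ is $1_X$, or is $i_E(v)$ or $i_E(v)^*$ with $v$ homogeneous. The elements $b$ which satisfy \eqref{eq:intertwine} form a closed subalgebra, so \eqref{eq:intertwine} holds on all of $\Tt(E)$. Hence
\[
\norm{\phi_*(b)\xi}=\lim_\gamma\norm{\phi^\sharp_*(b)V_\gamma\xi}\le\norm{\phi^\sharp_*(b)}\,\norm\xi.
\]
Taking $\phi_*$ faithful gives $\Nn=\{0\}$. This also completes the proof of Theorem~\ref{thm:main}.
\end{proof}

It remains to see that Theorem~\ref{thm:main} does not extend to all product systems, and that no simpler kind of system could play the part of $F$. A \emph{unit} of $E$ is a family of unit vectors $u_s\in E_s$ with $u_su_t=u_{st}$. The next result applies to the braid groups on at least three strands with their monoids of positive braids; for the trivial system over these monoids it is due to Crisp and Laca \cite{cl}.

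\begin{prop}\label{prop:sharp}
Suppose $(G,P)$ is quasi-lattice ordered, $G=PP^{-1}$, and $G$ contains a free group of rank two. If $E$ has a unit, or has finite-dimensional fibres, then $E$ is not amenable. Thus $l$ satisfies \eqref{eq:fr} although $\pi_l\times l$ is not faithful.
\end{prop}

\begin{proof}
Any two elements of $P$ have a common upper bound, so a representation is covariant as soon as $Q_{sP}=I$ for all $s$. Suppose $g_1,g_2\in G$ freely generate a subgroup $\Gamma$, and $b_j$ is a contraction which is a sum of monomials of degree $g_j$. Put $b=b_1+b_1^*+b_2+b_2^*$. For $\xi=(\xi_r)\in S(E)$, define $h\in\ell^2(G)$ by $h(r)=\norm{\xi_r}$ on $P$ and $h=0$ elsewhere. Then
\[
\abs{\ip{l_*(b_j)\xi}\xi}\le\sum_{r\in G}h(r)h(g_jr).
\]
Kesten \cite{kes} showed that $g_1+g_1^{-1}+g_2+g_2^{-1}$ has norm $2\sqrt3$ in the regular representation, so $\norm{l_*(b)}\le2\sqrt3$. It therefore suffices to find such $b_j$, a covariant $\phi$ and a unit vector $\eta$ with $\ip{\phi_*(b_j)\eta}\eta=1$ for $j=1,2$, since then $\norm b\ge4$. We write $g_j=s_jt_j^{-1}$ with $s_j,t_j\in P$.

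If $E$ has a unit, let $\Hh$ be the direct limit of the $E_r$ under the isometries $w\mapsto wu_t$, and let $E$ act by left multiplication. Each $sP$ is cofinal, so $Q_{sP}=I$. The image $\eta$ of $\Omega$ is fixed by every $\phi(u_s)$ and hence by its adjoint. We may take $b_j=i_E(u_{s_j})i_E(u_{t_j})^*$.

Now suppose the fibres are finite-dimensional. The map $s\mapsto\dim E_s$ extends to a homomorphism from $G$ to the positive rationals. Its kernel contains the commutator subgroup of $G$, so we can choose $g_1$ and $g_2$ in the kernel. Then $\dim E_{s_j}=\dim E_{t_j}$, and we put $b_j=\sum_ki_E(v_{jk})i_E(w_{jk})^*$, where $(v_{jk})_k$ and $(w_{jk})_k$ are orthonormal bases of $E_{s_j}$ and $E_{t_j}$.

For $g\in G$, let $\Oo_g$ be the algebraic direct limit of the spaces $\Bb(E_t,E_{gt})$, $t\in P\cap g^{-1}P$, under the maps $T\mapsto T\otimes I$. Composition and adjoints make $\Oo=\bigoplus_g\Oo_g$ a graded $*$-algebra, and $\Oo_e$ has a unique normalised trace $\tr$. Regarding $E_s$ as $\Bb(E_e,E_s)$ embeds $E$ multiplicatively in $\Oo$. The image generates $\Oo$, we have $w^*v=\ip vw1$ on each fibre, and $\sum_kv_kv_k^*=1$ for each orthonormal basis of a fibre. The elements $\sum_kv_{jk}w_{jk}^*\in\Oo_{g_j}$ are unitary, so they extend to a homomorphism $\gamma\mapsto z_\gamma\in\Oo_\gamma$ from $\Gamma$ into the unitary group of $\Oo$. Conjugation by $z_\gamma$ preserves $\tr$.

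Define a functional $\omega$ on $\Oo$ by $\omega(a)=\tr(az_\gamma^*)$ for $a\in\Oo_\gamma$ with $\gamma\in\Gamma$, and by $\omega=0$ on the other summands. Every $a\in\Oo$ is a finite sum $\sum_{g,\gamma}a_{g,\gamma}z_\gamma$, where $g$ runs through representatives of $G/\Gamma$ and $a_{g,\gamma}\in\Oo_g$. Then
\[
\omega(a^*a)=\sum_g\sum_{\gamma,\gamma'}\tr\bigl(z_\gamma^*a_{g,\gamma}^*a_{g,\gamma'}z_\gamma\bigr)
=\sum_g\tr\Bigl(\Bigl(\sum_\gamma a_{g,\gamma}\Bigr)^*\Bigl(\sum_\gamma a_{g,\gamma}\Bigr)\Bigr)\ge0.
\]
The GNS representation of $\omega$ is by bounded operators, because $\Oo$ is generated by isometries. It restricts to a representation $\phi$ of $E$ with $Q_{sP}=I$ for all $s$, and its cyclic vector $\eta$ satisfies $\ip{\phi_*(b_j)\eta}\eta=\omega(z_{g_j})=1$.
\end{proof}

\end{document}
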